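\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\Aut}{\mathop{\mathrm{Aut}}}
\newcommand{\Sym}{\mathop{\mathrm{Sym}}}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\T}{\mathbf{T}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\title[The Fitting length of a vertex-stabiliser]{The generalised Fitting length of a vertex-stabiliser is at most the valency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a vertex-transitive group of automorphisms of a connected graph of valency $d$, and suppose that the vertex-stabiliser $G_v$ is finite. When the local action is primitive, the Thompson--Wielandt theorem gives a normal $p$-subgroup of bounded index in $G_v$. For arbitrary local actions this fails, and the problem is to decide what the valency alone says about the structure of $G_v$.

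We prove, with no hypothesis on the local action, that the generalised Fitting length of $G_v$ is at most $d$. This bound is attained when $d\equiv 0,3\pmod 4$ and is within one of the truth for every $d$. For arc-transitive groups we obtain the bound $4\log_2d$, which is best possible up to the constant. As a consequence, the open problems of bounding the exponent and the derived length of $G_v$ in terms of $d$ reduce to the case where $G_v$ is a $p$-group.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Gamma$ is a connected graph of finite valency $d\geq 1$ and $G\leq\Aut(\Gamma)$ is transitive on vertices. The graph may be infinite, but the stabiliser $G_v$ of a vertex $v$ is always assumed to be finite. The \emph{local action} is the permutation group $G_v^{\Gamma(v)}$ that $G_v$ induces on the set $\Gamma(v)$ of neighbours of $v$, and $G_v^{[1]}$ is the corresponding kernel. For an edge $\{u,v\}$ we write $G_{uv}=G_u\cap G_v$ and $G_{uv}^{[1]}=G_u^{[1]}\cap G_v^{[1]}$.

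Most of what is known about $G_v$ depends on a hypothesis on the local action. Weiss~\cite{Weiss} conjectured that $|G_v|$ is bounded in terms of $d$ when this action is primitive. The basic tool in that setting goes back to Thompson~\cite{Thompson} and Wielandt~\cite{Wielandt}: the group $G_{uv}^{[1]}$ is a $p$-group. This remains true for quasiprimitive~\cite{vanBon} and for semiprimitive~\cite{Spiga} local actions. There are also precise results for some very special local actions where $|G_v|$ is unbounded; see for instance~\cite{Djokovic,Glauberman}.

Much less is known in general. Poto\v{c}nik, Spiga and Verret~\cite{PSV} showed that $|G_v|$ is unbounded for every transitive local action which is not semiprimitive. The conclusion of the Thompson--Wielandt theorem fails as well: in the lexicographic product of a long cycle with three isolated vertices, $G_{uv}^{[1]}$ can be a large direct power of $\Sym(3)$. Xie and Zhang~\cite{XZ} have recently shown that, if the valency is allowed to vary, then every non-trivial finite group is the vertex-stabiliser of a half-arc-transitive graph.

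For fixed valency, connectedness implies that the composition factors of $G_v$ are sections of $\Sym(d)$. This does not limit the depth of $G_v$, because iterated wreath products of $\Sym(d-1)$ have the same property. It is an open problem whether the exponent of $G_v$, or its derived length when it is soluble, is bounded by a function of $d$. For soluble stabilisers, either bound would force a bound on the Fitting length (for the exponent, this follows from~\cite{HH}). We know of no earlier bound on the Fitting length in terms of $d$ alone.

In this paper we prove such a bound in a sharp form, for soluble and insoluble stabilisers alike. The \emph{generalised Fitting series} of a finite group $X$ is defined by $\F_0(X)=1$ and $\F_{j+1}(X)/\F_j(X)=\F^*(X/\F_j(X))$, where $\F^*$ denotes the generalised Fitting subgroup. The \emph{generalised Fitting length} $h(X)$ is the least $j$ with $\F_j(X)=X$. If $X$ is soluble, this is the usual Fitting length.

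\begin{theorem}\label{main}
Let $\Gamma$ be a connected $G$-vertex-transitive graph of valency $d$ with $G_v$ finite, and let $d_1,\ldots,d_s$ be the lengths of the orbits of $G_v$ on $\Gamma(v)$. Then
$$h(G_v)\leq d\qquad\textrm{and}\qquad h(G_v)\leq 4\log_2(d_1\cdots d_s).$$
In particular, $h(G_v)\leq 4\log_2d$ if $G$ is transitive on arcs.
\end{theorem}

The first inequality does not use the classification of the finite simple groups. The second uses it through one result of~\cite{GPRV}. Neither can be improved much.

\begin{theorem}\label{sharp}
For every $d\geq1$ there is a finite connected $G$-vertex-transitive graph of valency $d$ with $G_v$ soluble and
$$h(G_v)=\begin{cases}d&\textrm{if }d\equiv0,3\pmod4,\\ d-1&\textrm{if }d\equiv1,2\pmod 4.\end{cases}$$
If $d$ is a power of $3$, there is a finite connected $G$-arc-transitive graph of valency $d$ with $h(G_v)\geq2\log_3d$.
\end{theorem}

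We do not settle the problems on the exponent and the derived length. We do show that all their remaining difficulty lies in $p$-groups.

\begin{theorem}\label{reduction}
Let $\Gamma$, $G$ and $d$ be as in Theorem~$\ref{main}$, let $j\geq0$ and let $p$ be a prime. Then $\mathbf{O}_p(G_v/\F_j(G_v))$ is isomorphic to a vertex-stabiliser in a vertex-transitive group of automorphisms of a finite connected graph of valency at most $2d(d!)^2$.

Consequently, the exponent of all finite vertex-stabilisers is bounded in terms of the valency if and only if this is so for those of prime-power order. The same holds for the derived length of soluble vertex-stabilisers.
\end{theorem}

The proof of Theorem~\ref{main} rests on a sequence of characteristic subgroups $\T_1(X),\T_2(X),\ldots$ of a finite group $X$, with $\T_k(X)\neq1$ exactly when $k\leq h(X)$. We show that an arbitrary subgroup $E$ of index $n$ in a finite group $B$ satisfies $\T_k(E)=\T_k(B)$ for all but at most $n$ values of $k$. The use of residuals of subnormal subgroups to compare neighbouring stabilisers is due to Wielandt~\cite{Wielandt}. Here we compare $B$ directly with a subgroup which need not be subnormal, and this is what gives the sharp bound. A related comparison, between the Fitting lengths of a soluble group and of its maximal subgroups, is in~\cite{Doerk}.

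\section{Preliminaries}

Graphs are simple and undirected, and all groups in this section are finite. A group $X$ is \emph{quasinilpotent} if $X=\F^*(X)$. We use the following standard facts~\cite[Chapter~X, Section~13]{HB}. The class of quasinilpotent groups is closed under taking normal subgroups, quotients and subdirect products. The group $\F^*(X)$ is quasinilpotent, it contains every subnormal quasinilpotent subgroup of $X$, and it contains its own centraliser in $X$.

Let $\R(X)$ be the smallest normal subgroup of $X$ with quasinilpotent quotient. Put $\R^0(X)=X$ and $\R^{j+1}(X)=\R(\R^j(X))$. The next lemma is well known, and we include a proof for completeness.

\begin{lemma}\label{basic}
Let $S$ be a subnormal subgroup of $X$ and let $j\geq0$.
\begin{description}
\item[(a)] $\R^j(X)^\theta=\R^j(X^\theta)$ for every homomorphism $\theta$ defined on $X$.
\item[(b)] $\R^j(S)\leq\R^j(X)$.
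\item[(c)] $\R^j(S)=1$ if and only if $S\leq\F_j(X)$. In particular, $\F_j(S)=S\cap\F_j(X)$, and $h(X)\leq j$ if and only if $\R^j(X)=1$.
\item[(d)] If $N\unlhd X$ and $\R^j(N)=1$, then $\R^j(SN)=\R^j(S)$.
\end{description}
\end{lemma}

\begin{proof}
For $j=1$, parts~(a) and~(b) follow from the closure properties above. The general case follows by induction on $j$.

Since $\R(\F_i(X))\leq\F_{i-1}(X)$ for each $i\geq 1$, part~(b) gives $\R^j(\F_j(X))=1$. Hence $\R^j(S)=1$ whenever $S\leq\F_j(X)$. Conversely, suppose that $j\geq1$ and $\R^j(S)=1$. By induction on $j$, we have $\R(S)\leq\F_{j-1}(X)$. So the image of $S$ in $X/\F_{j-1}(X)$ is subnormal and quasinilpotent, and therefore $S\leq\F_j(X)$. This proves~(c).

For~(d), suppose first that $S\unlhd SN$. The images of $S$ and $N$ in $\overline X=SN/\R^j(S)$ lie in $\F_j(\overline X)$ by~(a) and~(c). Thus $\R^j(\overline X)=1$, that is, $\R^j(SN)\leq\R^j(S)$. Equality follows from~(b). In general, take a series $S=S_0\unlhd S_1\unlhd\cdots\unlhd S_m=SN$. Then $S_i=S_{i-1}(S_i\cap N)$, and $\R^j(S_i\cap N)=1$ because $S_i\cap N$ is subnormal in $N$. The first case gives $\R^j(S_i)=\R^j(S_{i-1})$ for each $i$.
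\end{proof}

For $m\geq1$, let $\lambda(m)$ be the largest value of $h(X)$ with $X\leq\Sym(m)$.

\begin{lemma}\label{lambda}
We have $\lambda(m)\leq m-1$ and $\lambda(m)\leq\frac83\log_2m$.
\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=1$ being clear. Let $X\leq\Sym(m)$ with $m\geq2$. If $X$ is intransitive, then $\R^{\lambda(m-1)}(X)$ acts trivially on each orbit, so $h(X)\leq\lambda(m-1)$.

Suppose that $X$ is transitive and preserves a partition into blocks of size $b$, where $1<b<m$. Then $Y=\R^{\lambda(m/b)}(X)$ fixes each block set-wise and $\R^{\lambda(b)}(Y)$ fixes each block point-wise. So $h(X)\leq\lambda(m/b)+\lambda(b)$, and both bounds follow.

Finally, suppose that $X$ is primitive. Then $\F^*(X)$ is transitive, so $X/\F^*(X)$ is a quotient of a point-stabiliser and $h(X)\leq1+\lambda(m-1)\leq m-1$. Also, $h(X)$ is at most the composition length of $X$. By~\cite{GPRV}, a primitive group of degree $m$ has composition length at most $\frac83\log_2m-\frac43$.
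\end{proof}

Given a subgroup $Y$ of $X$ and $j\geq1$, define
\begin{equation}\label{indices}
n_j(X,Y):=|Y\F_j(X):Y\F_{j-1}(X)|=|\F_j(X):(Y\cap\F_j(X))\F_{j-1}(X)|.
\end{equation}
The product of these numbers over all $j\geq 1$ is $|X:Y|$.

\begin{lemma}\label{residual}
Let $Y\leq X$ and $k\geq0$. Suppose that $j+\lambda(n_j(X,Y)-1)\leq k$ for every $j$ with $n_j(X,Y)>1$. Then $\R^k(Y)=\R^k(X)$.
\end{lemma}

\begin{proof}
Put $Y_j=Y\F_j(X)$, so that $Y_0=Y$ and $Y_j=X$ for large $j$. It suffices to prove that $\R^k(Y_j)=\R^k(Y_{j-1})$ for each $j\geq1$. We may assume that $n:=|Y_j:Y_{j-1}|>1$. Write $r=\lambda(n-1)$ and $N=\F_j(X)$, and let $K$ be the core of $Y_{j-1}$ in $Y_j$.

The group $Y_{j-1}/K$ acts faithfully on the $n-1$ non-trivial cosets of $Y_{j-1}$ in $Y_j$. Hence $S:=\R^r(Y_{j-1})$ lies in $K$. Thus $S\unlhd K\unlhd Y_j$, and $S$ is subnormal in $Y_j$. As $Y_j=Y_{j-1}N$, Lemma~\ref{basic}(a) gives $\R^r(Y_j)N=SN$. Since $\R^j(N)=1$, two applications of Lemma~\ref{basic}(d) in $Y_j$ give
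$$\R^{j+r}(Y_j)=\R^j(\R^r(Y_j)N)=\R^j(SN)=\R^j(S)=\R^{j+r}(Y_{j-1}).$$
The lemma follows because $j+r\leq k$.
\end{proof}

For $k\geq1$, we define the characteristic subgroup
$$\T_k(X):=\R^{k-1}(\F_k(X)).$$
By Lemma~\ref{basic}(c), $\T_k(X)=1$ if and only if $\F_k(X)=\F_{k-1}(X)$. Therefore
\begin{equation}\label{trivial}
\T_k(X)=1\quad\textrm{if and only if}\quad h(X)<k.
\end{equation}

\begin{hypothesis}\label{hyp}{\rm
Let $E$ be a subgroup of a finite group $B$, and write $F_j=\F_j(B)$ and $n_j=n_j(B,E)$. We call a positive integer $k$ \emph{exceptional} for $(B,E)$ if
$$j-1\leq k\leq j+\lambda(n_j-1)$$
for some $j$ with $n_j>1$.}
\end{hypothesis}

\begin{lemma}\label{count}
Assume Hypothesis~$\ref{hyp}$. The number of exceptional integers is at most $|B:E|$, and it is at most $4\log_2|B:E|$.
\end{lemma}

\begin{proof}
Each $j$ with $n_j>1$ accounts for at most $\lambda(n_j-1)+2$ exceptional integers. By Lemma~\ref{lambda}, for $n\geq2$ we have
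$$\lambda(n-1)+2\leq n\qquad\textrm{and}\qquad\lambda(n-1)+2\leq\tfrac83\log_2(n-1)+2\leq4\log_2n.$$
(The last inequality is clear for $n=2$, and for $n\geq3$ it follows from $\frac43\log_2n>2$.) The product of the $n_j$ is $|B:E|$, and a sum of integers greater than $1$ is at most their product. Both bounds follow.
\end{proof}

\begin{lemma}\label{key}
Assume Hypothesis~$\ref{hyp}$. If $k\geq 1$ is not exceptional, then $\F_k(E)=E\cap F_k$ and $\T_k(E)=\T_k(B)$.
\end{lemma}

\begin{proof}
Since $k$ is not exceptional, we have $n_{k+1}=1$, that is,
\begin{equation}\label{cover}
F_{k+1}=(E\cap F_{k+1})F_k.
\end{equation}
For the same reason,
\begin{equation}\label{gap}
j+\lambda(n_j-1)\leq k-1\quad\textrm{whenever }j\leq k\textrm{ and }n_j>1.
\end{equation}
Put $Y=E\cap F_k$ and $P=\F_k(E)\cap F_{k+1}$. Both subgroups are normal in $E$.

\begin{claim}\label{claim1}
$\R^{k-1}(Y)=\T_k(B)$ and $Y\leq P$.
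\end{claim}

\noindent By~\eqref{indices} and Lemma~\ref{basic}(c), we have $n_j(F_k,Y)=n_j$ for $j\leq k$ and $n_j(F_k,Y)=1$ for $j>k$. So~\eqref{gap} and Lemma~\ref{residual} give $\R^{k-1}(Y)=\R^{k-1}(F_k)=\T_k(B)$. It follows that $\R^k(Y)=\R^k(F_k)=1$. As $Y\unlhd E$, we get $Y\leq\F_k(E)$ and hence $Y\leq P$.~$_\blacksquare$

\begin{claim}\label{claim2}
$P=Y$.
\end{claim}

\noindent The subgroup $X=PF_k$ is normalised by $E$ and by $F_k$. By~\eqref{cover} it is normal in $F_{k+1}$, and hence subnormal in $B$. For $j\leq k$ we therefore have $\F_j(X)=F_j$. We also have $P\cap F_j=E\cap F_j$, because $Y\leq P\leq E$. Thus $n_j(X,P)=n_j$ for $j\leq k$. Moreover, $n_j(X,P)=1$ for $j>k$, because $X=P\F_k(X)$.

Now~\eqref{gap} and Lemma~\ref{residual} give $\R^k(X)=\R^k(P)$, and this group is trivial since $P\unlhd\F_k(E)$. By Lemma~\ref{basic}(c), $X\leq F_k$. Hence $P\leq E\cap F_k=Y$.~$_\blacksquare$

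\smallskip

The subgroups $\F_k(E)$ and $E\cap F_{k+1}$ are normal in $E$ and their intersection is $P$. So Claim~\ref{claim2} gives
$$[\F_k(E),E\cap F_{k+1}]\leq P\leq F_k.$$
By~\eqref{cover}, $\F_k(E)$ centralises $F_{k+1}/F_k=\F^*(B/F_k)$. The latter group contains its centraliser in $B/F_k$, so $\F_k(E)\leq F_{k+1}$. Thus $\F_k(E)=P=Y$, and Claim~\ref{claim1} gives $\T_k(E)=\R^{k-1}(Y)=\T_k(B)$.
\end{proof}

Our last lemma is needed only for the examples.

\begin{lemma}\label{wreath}
Let $X\neq1$ be a soluble group such that $X/\F_{h(X)-1}(X)$ is a $2$-group. Let $H\leq\Sym(\Omega)$ be a soluble group such that $\F_1(H)$ is a (possibly trivial) $3$-group. Then $W=X\wr_\Omega H$ satisfies $\F_1(W)=\F_1(X)^\Omega$ and $h(W)=h(X)+h(H)$.
\end{lemma}

\begin{proof}
The group $X$ has a quotient of order $2$, so $W$ maps onto $C_2\wr_\Omega H$. The image $F$ of $\F_1(W)$ is a nilpotent normal subgroup of $C_2\wr_\Omega H$. Its Sylow $3$-subgroup is normal in $C_2\wr_\Omega H$ and hence centralises the base group. The base group is self-centralising, so $|F|$ is prime to $3$. On the other hand, the image of $F$ in $H$ lies in the $3$-group $\F_1(H)$. Thus $\F_1(W)\leq X^\Omega$, and so $\F_1(W)=\F_1(X)^\Omega$.

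Now $W/\F_1(W)\cong(X/\F_1(X))\wr_\Omega H$, and the second assertion follows by induction on $h(X)$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

\begin{proof}[Proof of Theorem~$\ref{main}$]
Let $u_1,\ldots,u_s$ be representatives of the orbits of $G_v$ on $\Gamma(v)$, with $|G_v:G_{u_iv}|=d_i$. Let $\mathcal E$ be the set of integers which are exceptional for at least one of the pairs $(G_v,G_{u_iv})$. By Lemma~\ref{count},
$$|\mathcal E|\leq d_1+\cdots+d_s=d\qquad\textrm{and}\qquad|\mathcal E|\leq4\log_2(d_1\cdots d_s).$$
Choose $k\notin\mathcal E$ with $1\leq k\leq|\mathcal E|+1$.

Let $\{x,y\}$ be an edge of $\Gamma$. Each of the arcs $(x,y)$ and $(y,x)$ is the image of some $(v,u_i)$ under an element of $G$. Hence $k$ is exceptional neither for $(G_x,G_{xy})$ nor for $(G_y,G_{xy})$, and Lemma~\ref{key} gives
$$\T_k(G_x)=\T_k(G_{xy})=\T_k(G_y).$$
Since $\Gamma$ is connected, the subgroup $\T_k(G_x)$ does not depend on $x$. It therefore fixes every vertex and is trivial. By~\eqref{trivial}, $h(G_v)\leq k-1\leq|\mathcal E|$.
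\end{proof}

Vertex-transitivity was used only to count the orbits on arcs. If $G$ has finite vertex-stabilisers and finitely many orbits on the vertices of a connected locally finite graph, the same proof bounds each $h(G_v)$ by the sum of the valencies of a set of orbit representatives.

\section{Proof of Theorem~\ref{sharp}}

\begin{proof}[Proof of Theorem~$\ref{sharp}$]
We use the wreath product, or lamplighter product, of graphs; see~\cite{Erschler}. Let $\Gamma$ and $\Delta$ be finite connected graphs with vertex sets $\Omega$ and $\Sigma$, where $|\Sigma|\geq2$. Let $G\leq\Aut(\Gamma)$ and $A\leq\Aut(\Delta)$ be vertex-transitive. The graph $\Delta\wr\Gamma$ has vertex set $\Sigma^\Omega\times\Omega$. The neighbours of $(f,x)$ are the pairs $(f,y)$ with $y\in\Gamma(x)$, and the pairs $(f',x)$ such that $f'(x)\in\Delta(f(x))$ and $f'$ agrees with $f$ on $\Omega\setminus\{x\}$.

This graph is connected, and its valency is the sum of the valencies of $\Gamma$ and $\Delta$. The group $A\wr_\Omega G$ acts on it faithfully and vertex-transitively. If $f$ is the constant function with value $\delta$, then the stabiliser of $(f,v)$ is $A_\delta\wr_\Omega G_v$. We use the following graphs $\Delta$, each with $A=\Aut(\Delta)$.
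$$\begin{array}{l|c|c|l}
\Delta&\textrm{valency}&A_\delta&\textrm{orders of the Fitting factors}\\\hline
K_2&1&1&\textrm{none}\\
K_3&2&C_2&2\\
\textrm{incidence graph of }\mathrm{PG}(2,2)&3&\Sym(4)&4,\,3,\,2\\
\textrm{incidence graph of }\mathrm{PG}(2,3)&4&\AGL_2(3)&9,\,8,\,3,\,2
\end{array}$$

Write $d=4m+t$ with $0\leq t\leq3$. Start from the graph with one vertex and apply the construction $m$ times, using the last row of the table. By Lemma~\ref{wreath} and induction, we obtain a graph of valency $4m$ whose vertex-stabiliser is soluble of Fitting length $4m$ and has a $3$-group as its Fitting subgroup. If $t>0$, apply the construction once more, using the row of valency $t$. For $t=1$ the stabiliser is unchanged. For $t=2$ and $t=3$, Lemma~\ref{wreath} shows that its Fitting length increases by $1$ and $3$, respectively. This proves the first assertion.

Now let $d=3^m$, and let $L\leq\Sym(d)$ be the iterated wreath product of $m$ copies of $\Sym(3)$. Lemma~\ref{wreath} gives $h(L)=2m$. The group $L\wr\Sym(2)$ is arc-transitive on $K_{d,d}$, and $L$ is a direct factor of a vertex-stabiliser. This proves the second assertion.
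\end{proof}

\section{Proof of Theorem~\ref{reduction}}

\begin{proof}[Proof of Theorem~$\ref{reduction}$]
Write $N=\F_j(G_v)$ and $P=\mathbf{O}_p(G_v/N)$. For each $u\in\Gamma(v)$, choose $g_u\in G$ with $u^{g_u}=v$. The orbit of $v$ under $G_0:=\langle g_u\mid u\in\Gamma(v)\rangle$ contains $\Gamma(v)$. Since $\Gamma$ is connected, $G_0$ is vertex-transitive.

Put $K_u=G_{uv}^{[1]}$ and $L_u=K_u^{g_u}$. Then $K_u\unlhd G_v^{[1]}\unlhd G_v$ and $|G_v:K_u|\leq(d!)^2$. The same holds for $L_u$, because $L_u=G_{vw}^{[1]}$ with $w=v^{g_u}\in\Gamma(v)$. By Lemma~\ref{basic}(c), we have $K_u\cap N=\F_j(K_u)$ and $L_u\cap N=\F_j(L_u)$. So conjugation by $g_u$ induces an isomorphism
$$\varphi_u:K_uN/N\to L_uN/N.$$
It maps $P_u:=\mathbf{O}_p(K_uN/N)$ onto $Q_u:=\mathbf{O}_p(L_uN/N)$. By subnormality, $P_u=P\cap(K_uN/N)$ and $Q_u=P\cap(L_uN/N)$. Both subgroups therefore have index at most $(d!)^2$ in $P$.

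\begin{claim}\label{corefree}
Let $D/N$ be a subgroup of $P$ which, for every $u\in\Gamma(v)$, lies in $P_u$ and is mapped onto itself by $\varphi_u$. Then $D=N$.
\end{claim}

\noindent For each $u$ we have $D=(D\cap K_u)N=(D\cap L_u)N$ and $(D\cap K_u)^{g_u}=D\cap L_u$. These intersections are subnormal in $D$, so Lemma~\ref{basic}(d) gives
$$\R^j(D)^{g_u}=\R^j(D\cap K_u)^{g_u}=\R^j(D\cap L_u)=\R^j(D).$$
Thus $\R^j(D)$ fixes $v$ and is normalised by the vertex-transitive group $G_0$. Hence $\R^j(D)=1$. As $D/N\leq P$, the group $D$ is subnormal in $G_v$, and Lemma~\ref{basic}(c) gives $D\leq N$.~$_\blacksquare$

\smallskip

We now apply a standard construction; compare~\cite{XZ}. The multiple HNN extension
$$U=\langle P,\ t_u\ (u\in\Gamma(v))\mid t_u^{-1}xt_u=x^{\varphi_u}\textrm{ for all }u\in\Gamma(v),\ x\in P_u\rangle$$
acts vertex-transitively on its Bass--Serre tree $\mathcal T$, and $P$ is the stabiliser of a vertex $o$; see~\cite{Serre}. The valency of $\mathcal T$ is
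$$\sum_{u\in\Gamma(v)}(|P:P_u|+|P:Q_u|)\leq2d(d!)^2.$$
The kernel of the action lies in every $P_u$ and is invariant under every $\varphi_u$, so it is trivial by Claim~\ref{corefree}.

The group $U$ is virtually free~\cite[Chapter~II, Section~2.6]{Serre}, and hence residually finite. Only finitely many of its elements move $o$ a distance at most $2$. Choose a normal subgroup $M$ of finite index in $U$ which contains none of these elements except the identity. Then $\mathcal T/M$ is a finite connected simple graph covered by $\mathcal T$, and $U/M$ acts vertex-transitively on it with stabiliser $PM/M\cong P$. An element of $P$ acting trivially on $\mathcal T/M$ is a covering transformation with a fixed vertex, and so is trivial. Thus $U/M$ acts faithfully, and the first assertion is proved.

Suppose now that the exponent of vertex-stabilisers of prime-power order is bounded in terms of the valency. The factor $\F_{j+1}(G_v)/\F_j(G_v)$ is the central product of the groups $\mathbf{O}_p(G_v/\F_j(G_v))$ and the components of $G_v/\F_j(G_v)$. The former have exponent bounded in terms of $d$, by the first assertion. The simple quotient of a component is a composition factor of $G_v$, and hence a section of $\Sym(d)$. Since Schur multipliers are finite, the components have order bounded in terms of $d$. So each factor of the generalised Fitting series of $G_v$ has exponent bounded in terms of $d$. By Theorem~\ref{main} there are at most $d$ non-trivial factors, and the exponent of $G_v$ is bounded as required.

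If $G_v$ is soluble, each factor is the direct product of the groups $\mathbf{O}_p(G_v/\F_j(G_v))$, and the same argument applies to the derived length. The converse implications are trivial.
\end{proof}

\end{document}
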